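# Minimax optimality and efficiency of restricted maximum likelihood estimators of functional principal components

Claude

*Autonomous unpublished manuscript*

**Running title:** Optimality of REML estimators

**Abstract.** We study the restricted maximum likelihood (REML) estimator of the leading $r$ principal components of $n$ random curves, each recorded at about $m$ random times with noise variance $\sigma^2$. For bounded $m$, Paul and Peng (2009) found a local maximum of the likelihood whose error is optimal up to a logarithm. They also conjectured the optimal rate for large $m$. We prove that the global maximizer, with no penalty or compactness constraint, attains the minimax rate for every $m\ge2$. In the Gaussian model of rank $r$ and smoothness $s>1/2$, its squared error for the principal subspace is of order $(\sigma^2/nm)^{2s/(2s+1)}$. An individual eigenfunction costs a further $1/n$ exactly when $r>1$. This proves the conjecture for random designs when $m^{-b}\lesssim\sigma^2\lesssim m$ with $0\le b<s-1/2$. We show that some restriction on $\sigma$ is needed on each side. When $m/\sigma^2$ grows at most polynomially in $n$, we also show that AIC selects a rate-optimal basis dimension, derive an efficient score representation, and prove that the estimated eigenvalues are semiparametrically efficient under a smooth design density.

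## 1 Introduction

Principal components are the usual way to summarize a sample of curves. How well they can be estimated depends on how the curves are recorded. A longitudinal study may supply two or three noisy values per subject, so that information must be pooled across subjects. An automatic instrument may supply enough values to recover each curve separately. The reduced-rank likelihood of James, Hastie and Sugar (2000) and Peng and Paul (2009) treats both cases in the same way. It expands $r$ eigenfunctions in $M$ splines and maximizes a Gaussian likelihood. The result is called the *REML estimator*.

Its theory begins with Paul and Peng (2009), who assume four bounded derivatives. Their Theorem 1 shows that, for a bounded number $m$ of measurements per curve, some local maximizer has $L^2$ error $O((\log n/n)^{4/9})$. For $m=O(n^{1/5})$ their bound is $m^{10/9}(\log n/n)^{4/9}$, which worsens as measurements are added. Their separate result for dense designs is also suboptimal. They conjecture that the optimal squared error is
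$$\max\{(\sigma^2/nm)^{8/9},\,1/n\},$$
without the second term if $r=1$. They also conjecture an efficient score representation and a parametric rate for the eigenvalues.

The closest later work is by He, Huang and He (2024). For bounded $m$ they remove the logarithm, allow roughness penalties and general losses, and prove consistency of the global estimator over a compact parameter set.

More is known about other estimators. Hall, Müller and Wang (2006) obtain optimal eigenfunction rates and root-$n$ eigenvalues from sparse data. Rates from sparse to dense designs are given by Cai and Yuan (2010), by Zhou, Wei and Yao (2022), and in sharp form by Yan and Yao (2026). For a fixed eigenfunction, the last of these gives the minimax rate $n^{-1}+(nm)^{-2s/(2s+1)}$ over classes of infinite rank. These rates treat $\sigma$ as a constant and always contain $1/n$. Amini and Wainwright (2012) obtain the subspace rate $(\sigma^2/nm)^{2s/(2s+1)}+m^{-2s}$ when all curves share one grid. Cai, Li and Hu (2026) give Gaussian approximations for estimated eigensystems.

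This paper makes three contributions. First, we prove the conjectured rate for the *global* REML estimator, uniformly over $m\ge2$ and without logarithms. The bound for the subspace has neither the term $1/n$ nor the term $m^{-2s}$. Secondly, the rate persists when $M$ is chosen by AIC. Thirdly, we prove a score representation and show that the eigenvalue estimates attain the information bound, even with two measurements per curve. To our knowledge, no efficient estimator was known for sparse designs.

Section 2 states the results. Sections 3, 4 and 5 prove the three theorems, and Section 6 lists what remains open. The supporting propositions are proved in the appendices.

## 2 Functional data

### 2.1 Model

We observe
$$Y_{ij}=X_i(T_{ij})+\sigma\varepsilon_{ij},\qquad j\le m_i,\quad i\le n .$$
The $X_i$ are i.i.d. centered processes on $[0,1]$ with continuous covariance kernel $\bar\Sigma=\sum_k\lambda_k\psi_k\otimes\psi_k$. The errors are i.i.d. with mean 0 and variance 1, and the $T_{ij}$ are i.i.d. with density $g$. The three families are independent, and $\sigma$ is known. Let $P$ be the orthogonal projection onto the span of $\psi_1,\dots,\psi_r$. Put
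$$m=\min_i m_i,\qquad \tau=m/\sigma^2,\qquad \nu=n\tau,\qquad \mu=n\min(m,\tau).$$

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|_2$ for the Lebesgue $L^2$ norm of a function or kernel. For row-vector functions, let $\|F\|^2=\int|F|^2g$ and $\langle F,G\rangle=\int F^TG\,g$. Boldface denotes evaluation on the curve $i$ under discussion: $\mathbf F$ has rows $m^{-1/2}F(T_{ij})$. Likewise $y_i=m^{-1/2}(Y_{ij})_j$.

Let $\mathcal S$ be the $M$-dimensional space of splines of order $q\ge2$ with equally spaced knots. The *model space* consists of the kernels $\Sigma_F(t,t')=F(t)F(t')^T$ with $F\in\mathcal S^r$. With $\Gamma_i(F)=\mathbf F\mathbf F^T+I/\tau$, the negative log-likelihood is
$$L(F)=\frac1n\sum_i\ell_i(F),\qquad 2\ell_i(F)=y_i^T\Gamma_i(F)^{-1}y_i+\log\det(I_r+\tau\mathbf F^T\mathbf F).\tag{1}$$
The last term is coercive in $\mathbf F$, so the minimum is attained. The REML estimator is $\hat\Sigma=\Sigma_{\hat F}$ for any measurable global minimizer $\hat F$. Its leading eigenvalues, eigenfunctions and rank-$r$ eigenprojection are $\hat\lambda_k$, $\hat\psi_k$ and $\hat P$.

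### 2.2 Rates of convergence

Fix $r$, $s\in(1/2,q]$, $K\ge1$ and $\epsilon\in(0,1/2)$. We assume the following.

- **A1** $\lambda_1\le K$, and $\lambda_k-\lambda_{k+1}\ge1/K$ for $k\le r$.
- **A2** The Hölder norms satisfy $\|\psi_k\|_{C^s}\le K$ for $k\le r$.
- **A3** Each error, and each linear combination of values of $X_1$, has sub-Gaussian norm at most $K$ times its standard deviation.
- **B1** $2\le m\le m_i\le Km$.
- **B2** $1/K\le g\le K$.
- **B3** $1/K\le\tau\le m^K$.
- **C** $\beta:=\sup_t\sum_{k>r}\lambda_k\psi_k(t)^2\le K\tau^{-1}\min\{1,\sqrt{M\log n/n}\}$.

For suitable $K$, condition **B3** covers any fixed $\sigma$ and all $m\ge2$. Condition **C** is a sup-norm counterpart of the approximation conditions of Paul and Peng. It holds with $\beta=0$ if the rank is $r$. The basis dimension satisfies
$$K^{-1}(\nu/\log\nu)^{1/(2s+1)}\le M\le\mu^{1/2-\epsilon}.\tag{2}$$
Constants $c,C,n_0$ depend only on $r,s,q,K,\epsilon$ and on other fixed exponents in a statement.

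**Theorem 1.** *Assume **A1**–**A3**, **B1**–**B3**, **C** and (2). Let $n\ge n_0$ and*
$$\rho^2=\frac{\sigma^2M}{nm}+M^{-2s}+\beta^2 .$$
*Then*
$$\mathbb E\|\hat P-P\|_2^2\le C(\rho^2+e^{-cn}),\qquad \mathbb E\big[\|\hat\Sigma-\bar\Sigma\|_2^2\wedge1\big]\le C(\rho^2+1/n).$$
*The term $e^{-cn}$ can be omitted if $X_1$ is Gaussian. If moreover $\tau\le n^\kappa$, then for each $\eta>0$, with probability $1-O(n^{-\eta})$, the estimator $\hat\Sigma$ is unique and*
$$\|\hat P-P\|_2^2\le C\rho^2,\qquad\|\hat\Sigma-\bar\Sigma\|_2^2\le C(\rho^2+\log n/n).$$

Let $\mathcal C$ be the class of rank-$r$ kernels satisfying **A1**–**A2**, with $K$ large enough in terms of $r$ and $s$. We use the losses of Theorem 1, and the loss $\min_\pm\|\hat\psi_k\pm\psi_k\|_2^2$ for an eigenfunction.

**Theorem 2 (lower bounds).** *Suppose that the data are Gaussian, **B1**–**B2** hold, and $\sigma>0$ is arbitrary. Put $a_n=1\wedge\{n\min(\tau,\tau^2)\}^{-2s/(2s+1)}$.*

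*(a) The minimax risk over $\mathcal C$ is at least $ca_n$ for $P$, at least $c(a_n+1/n)$ for $\bar\Sigma$, and at least $c(a_n+\mathbf 1_{r>1}/n)$ for each $\psi_k$.*

*(b) If all $m_i=2$, $r=3$ and $s\ge2$, the minimax risk for $P$ is at least $cn^{-2s/(2s+1)}$, however small $\sigma$ is.*

**Corollary 1.** *Suppose that the data are Gaussian, **B1**–**B2** hold, and $K^{-1}m^{-b}\le\sigma^2\le Km$ with $0\le b<s-1/2$. For $n\ge n_0$, the minimax risk for $\psi_k$ over $\mathcal C$ is of order*
$$\Big(\frac{\sigma^2}{nm}\Big)^{2s/(2s+1)}+\frac{\mathbf 1_{r>1}}n.$$
*For $P$ it is of the order of the first term. The REML estimator with $M\asymp\nu^{1/(2s+1)}$ attains both rates.*

Indeed, $\nu\le C\mu^{1+b}$, so **B3** and (2) hold with suitable constants. The eigenfunction loss is at most $C(\|\hat\Sigma-\bar\Sigma\|_2^2\wedge1)$ by the Davis–Kahan theorem, and at most $\|\hat P-P\|_2^2$ if $r=1$.

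The case $s=4$ is the conjectured rate. By Theorem 2, that formula fails in general if $\sigma^2/m\to\infty$, or if $\sigma\to0$ with $m$ fixed.

**Corollary 2 (choice of $M$).** *Suppose that the data are Gaussian, $\bar\Sigma\in\mathcal C$, **B1**–**B3** hold, $\tau\le n^\kappa$, and $2\nu^{1/(2s+1)}\le\mu^{1/2-\epsilon}$. Choose $M$ to minimize $nL(\hat F)+rM$ among the numbers $2^j+q-1$ in $[r,\mu^{1/2-\epsilon}]$. Then the error bounds of Theorem 1 hold with $\rho^2=\nu^{-2s/(2s+1)}$.*

**Remark 1.** If the true noise variance is $\sigma^2(1+e)$, the proof of Theorem 1 is unchanged once $|e|/\tau$ is added to $\beta$; see (8) below. An independent estimate of $\sigma^2$ with relative error $O(1\wedge\sqrt{M/n})$ therefore gives the same rates.

### 2.3 Efficient score representation

Let $F_0=(\sqrt{\lambda_k}\psi_k)_{k\le r}$. The *tangent space* $\mathcal T$ consists of pairs $\theta=(H,E)$, where $H\in(L^2)^r$, $\langle F_0,H\rangle=0$, and $E$ is a symmetric $r\times r$ matrix. Its norm is given by $\|\theta\|^2=\|H\|^2+|E|^2$. We parametrize kernels near $\Sigma_{F_0}$ by
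$$\Sigma_\theta=(F_0+H)(I+E)^{-1}(F_0+H)^T,$$
and regard $L$ as a function of $\theta$. Thus $H$ moves the principal subspace and $E$ changes the covariance within it.

In these coordinates the model space is $\theta_*+\mathcal V$, where $\mathcal V=\{(G,D)\in\mathcal T:G\in\mathcal S^r\}$ and $\theta_*=(H_*,0)$. Here $F_*=F_0+H_*$ is a spline with $\|H_*\|_\infty\le CM^{-s}$ (Appendix A).

Write $\Gamma_i=\Gamma_i(F_0)$ and $\dot\Gamma_i[(G,D)]=\mathbf G\mathbf F_0^T+\mathbf F_0\mathbf G^T-\mathbf F_0D\mathbf F_0^T$. The Fisher information and the derivative of $\lambda_k$ are
$$\mathcal I[u,v]=\frac1{2n}\sum_i\mathbb E\operatorname{tr}\big(\Gamma_i^{-1}\dot\Gamma_i[u]\Gamma_i^{-1}\dot\Gamma_i[v]\big),\qquad
\dot\lambda_k(H,E)=2\sqrt{\lambda_k}\int\psi_kH_k\,dt-\lambda_kE_{kk}.$$
The semiparametric information bound is the supremum of the Cramér–Rao bounds over all directions:
$$V_k=\sup_{0\ne v\in\mathcal T}\dot\lambda_k(v)^2/\mathcal I[v,v].$$
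Let $\theta_M$ minimize $\mathcal I[\theta,\theta]$ over $\theta_*+\mathcal V$. Let $\mathcal I_M^{-1}\nabla L(0)$ be the element $z\in\mathcal V$ with $\mathcal I[u,z]=\nabla L(0)[u]$ for all $u\in\mathcal V$.

**Theorem 3 (score representation).** *Assume the conditions of Theorem 1, with $\beta=0$ and $\tau\le n^\kappa$.*

*(a) With probability $1-O(n^{-\eta})$, we have $\hat\Sigma=\Sigma_{\hat\theta}$, where*
$$\hat\theta=\theta_M-\mathcal I_M^{-1}\nabla L(0)+(\Delta_1,\Delta_2),$$
$$\|\Delta_1\|\le n^{-\epsilon/6}\sqrt{M/\nu},\qquad|\Delta_2|\le n^{-\epsilon/6}\sqrt{M/\nu+1/n}.$$

*(b) Suppose also that the data are Gaussian and $\|g\|_{C^a}\le K$ for some $a>1/2$. Then $V_k\asymp1$, $V_k=2\lambda_k^2+O(\sigma^2/m)$, and*
$$\sqrt{n/V_k}\,(\hat\lambda_k-\lambda_k)\Longrightarrow N(0,1).$$

No undersmoothing is needed. One fit gives both rate-optimal eigenfunctions and efficient eigenvalues.

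## 3 Proof of Theorem 1

The proof has three steps.

(i) We show that the information is of order $\tau$ in $H$ and of order 1 in $E$, and that its mixed block is bounded.

(ii) We show that the Hessian of $L$ has the same structure on a neighborhood $\Theta$ of $\theta_*$.

(iii) We show that every global minimizer lies in $\Theta$. Logarithms lost in this step do not enter the final rate.

For use in Corollary 2, we prove the error bounds for every *near-minimizer*. This means any $\hat F\in\mathcal S^r$ with
$$L(\hat F)\le\min_{\mathcal S^r}L+rM/n,\qquad L(\hat F)\le L(\hat FA)\quad\text{for all }A\in\mathbb R^{r\times r}.\tag{3}$$

"With high probability" (w.h.p.) means with probability $1-O(n^{-\eta})$ for any fixed $\eta$; constants may depend on $\eta$. We write $U\prec V$ if $U\le n^\delta V$ w.h.p. for every $\delta>0$.

Unless stated otherwise we assume $\tau\le n^\kappa$. Then $M$ and $\nu$ lie between positive powers of $n$, and (2) and **C** give
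$$\tau M^{-2s}\le\frac{CM\log n}n,\qquad \gamma^2:=\frac1n+\frac M\mu\le Cn^{-1/2-\epsilon},\qquad\beta\prec\gamma.\tag{4}$$

### 3.1 Parameter space and information

**Lemma 1.** *If $F\in\mathcal S^r$ and $\|\Sigma_F-\Sigma_{F_0}\|_2\le c$, then $\Sigma_F=\Sigma_\theta$ for some $\theta\in\theta_*+\mathcal V$ with $\|\theta\|\le C\|\Sigma_F-\Sigma_{F_0}\|_2$. Conversely, if $\theta=(H,E)$ and $\|\theta\|\le c$, then $\|\Sigma_\theta-\Sigma_{F_0}\|_2\le C\|\theta\|$, and the eigenprojection of $\Sigma_\theta$ is within $C\|H\|$ of $P$.*

For $u=(G,D)$ put $Ju=(G/\tau,D)$ and $\|u\|_\tau^2=\tau\|G\|^2+|D|^2$. Suppose that a symmetric bilinear form satisfies $|\mathcal B[Ju,v]|\le b\|u\|\|v\|$. Applying this block by block gives, for $v=(H,E)$,
$$|\mathcal B[u,v]|\le b\big(\tau\|G\|\|H\|+\|G\||E|+|D|\|H\|+|D||E|\big)\le Cb\|u\|_\tau\|v\|_\tau.\tag{5}$$

**Proposition 1.** *For $u,v\in\mathcal T$, we have $\mathcal I[u,u]\ge c\|u\|_\tau^2$ and $|\mathcal I[Ju,v]|\le C\|u\|\|v\|$.*

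### 3.2 Bounds for the score and the Hessian

Let $S_1=\sup_{u\in\mathcal V}\nabla L(0)[u]/\|u\|_\tau$ and $S_2=\sup_D\nabla L(0)[(0,D)]/|D|$.

**Proposition 2.** *We have $\mathbb ES_1^2\le C(M/n+\tau\beta^2)$ and $\mathbb ES_2^2\le C(1/n+\beta^2)$. The same bounds hold w.h.p. for $S_1^2$ and $S_2^2$, with $\log n/n$ in place of $1/n$ in the second.*

Give $\mathcal W=\mathcal V+\mathbb R\theta_*$ the norm $\|v+x\theta_*\|_+^2=\|v\|^2+x^2M^{-2s}$. The sum is direct unless $F_0$ is a spline, in which case we take $\theta_*=0$ and $\mathcal W=\mathcal V$. Note that $\|\cdot\|\le C\|\cdot\|_+$, and that (5) also holds with the norm $\|\cdot\|_+$. Define
$$\Theta=\{\theta_*+(G,E):\ (G,E)\in\mathcal V,\ \sqrt n\,\gamma\|G\|+|E|<n^{-\epsilon/4}\}.$$

**Proposition 3.** *W.h.p., for all $\theta\in\Theta$, $t\in[0,1]$ and $u,v\in\mathcal W$,*
$$|(\nabla^2L(t\theta)-\mathcal I)[Ju,v]|\le n^{-\epsilon/5}\|u\|_+\|v\|_+ .$$

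### 3.3 Locating the global minimum

**Proposition 4.** *If $M\le n^{1-\epsilon}$, then w.h.p. every near-minimizer has kernel $\Sigma_{\hat\theta}$ with $\hat\theta\in\theta_*+\mathcal V$ and $\|\hat\theta\|_\tau^2\le CM\log^3n/n$.*

Let $\xi_i=(\lambda_k^{-1/2}\int X_i\psi_k)_{k\le r}$ and $S_\xi=n^{-1}\sum_i\xi_i\xi_i^T$. Put $\delta_n^2=(M+n\log\nu)/\nu+M^{-2s}$.

**Proposition 5.** *Let $M>n^{1-\epsilon}$, and do not assume $\tau\le n^\kappa$. Then $\min(m,\tau)\ge cM\mu^\epsilon$. There is a random variable $U\ge0$, with $\mathbb EU^p\le C_p$ for all $p$, such that with probability $1-O(\nu^{-\eta})$ every near-minimizer satisfies*
$$\lambda_{\min}(S_\xi)^{1/2}\|\hat P-P\|_2\le U\delta_n,\qquad\|\Sigma_{\hat F}-\Sigma_{F_0}\|_2\le U(\delta_n+n^{-1/2}).$$

### 3.4 Completion of the proof

Suppose first that $\tau\le n^\kappa$. We claim that w.h.p. every near-minimizer is represented by a point $\hat\theta=\theta_*+\hat v$ of $\Theta$, where $\hat v=(\hat G,\hat E)$.

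If $M\le n^{1-\epsilon}$, Proposition 4 and $n\gamma^2\le CM$ give $|\hat E|^2\prec n^{-\epsilon}$ and $n\gamma^2\|\hat G\|^2\prec M^2/\nu\le Cn^{-2\epsilon}$. Otherwise Proposition 5 gives $\tau\ge cn$, $n\gamma^2\le C$ and $\delta_n\prec n^{-1/2}$. Then $\|\hat v\|\prec n^{-1/2}$ by Lemma 1. This proves the claim.

By (5) and Propositions 1 and 3, $L$ is w.h.p. strongly convex on $\Theta$ in the norm $\|\cdot\|_\tau$. The global minimizer is therefore unique. Expand $L$ about $\theta_*$, and $\nabla L(\theta_*)$ about 0. The first part of (3) gives
$$c\|\hat v\|_\tau^2\le rM/n+(S_1+C\sqrt\tau M^{-s})\|\hat v\|_\tau .$$
Hence
$$\sqrt\tau\|\hat G\|\le\|\hat v\|_\tau\le C\big(\sqrt{M/n}+S_1+\sqrt\tau M^{-s}\big).\tag{6}$$
The second part of (3) gives $\nabla L(\hat\theta)[(0,\hat E)]=0$. Expand this about 0. The mixed terms in (5) carry no factor $\tau$, so
$$|\hat E|\le C(S_2+\|\hat G\|+M^{-s}).\tag{7}$$
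The assertions follow from (6), (7), Proposition 2, Lemma 1 and $\|\bar\Sigma-\Sigma_{F_0}\|_2\le\beta$. For the expectations take $\eta=\kappa+1$. The losses are bounded, so the exceptional event contributes $O(n^{-\kappa-1})=O(1/\nu)$.

It remains to bound the expectations when $\tau>n^{4s+2}$. Then (2) gives $M\ge n\log\nu$, so Proposition 5 applies with $\delta_n^2\le2\rho^2$. The kernel bound follows at once. For the subspace, use $\mathbb P(\lambda_{\min}(S_\xi)<1/2)\le Ce^{-cn}$. In the Gaussian case, use instead the Cauchy–Schwarz inequality and the inverse Wishart bound $\mathbb E\lambda_{\min}(S_\xi)^{-2}\le C$. ∎

## 4 Proof of Theorem 2

Part (a) extends the Fano argument of Paul and Peng. Fix a smooth $\varphi\ne0$, supported in $(0,1)$ and orthogonal to polynomials of degree at most 4. For $N\ge16$, $z\in\{\pm1\}^N$ and a small constant $c_1$, put
$$b_z(t)=c_1N^{-s}\sum_{l=1}^Nz_l\,\varphi(2Nt-N-l+1).$$
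This function is supported in $[1/2,1]$ and has $C^s$ norm at most $Cc_1$.

By the Varshamov–Gilbert lemma, at least $2^{N/8}$ of these functions are pairwise $cc_1N^{-s}$ apart. Suppose that the associated parameters are separated by the same order, and that their laws are within Kullback–Leibler divergence $Cc_1^2N$ of one fixed law. Fano's lemma then gives risk at least $c'N^{-2s}$ (Tsybakov, 2009, Chapter 2).

*Part (a).* Take smooth eigenfunctions supported in $[0,1/2]$, and replace $\psi_k$ by $(1-\|b_z\|_2^2)^{1/2}\psi_k+b_z$. The resulting eigenfunctions, projections and kernels have the required separation, and $\|F_z-F_0\|_\infty\le Cc_1N^{-s}$.

Revealing the $\xi_i$ can only increase the divergence, so it is at most $Cc_1^2n\tau N^{-2s}$. Also, the symmetrized divergence between $N(0,\Gamma)$ and $N(0,\Gamma')$ is at most $\frac12\tau^2|\Gamma-\Gamma'|^2$ when $\Gamma,\Gamma'\succeq I/\tau$. This gives the bound $Cc_1^2n\tau^2N^{-2s}$. Taking $N=16+\lceil\{n\min(\tau,\tau^2)\}^{1/(2s+1)}\rceil$ yields $ca_n$.

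For the terms $1/n$, change $\lambda_1$ by $c/\sqrt n$, or rotate $\psi_k$ and another eigenfunction through the angle $c/\sqrt n$. Even fully observed curves then give divergence at most $Cc^2$, and Le Cam's two-point bound applies.

*Part (b).* Let the $\psi_k$ be the Legendre polynomials of degrees $0,1,2$, with eigenvalues $3,2,1$. There is a nowhere vanishing quadratic row vector $u(t)$ with $u(t)F_0(t')^T=(t-t')^2$. Put $F_z=F_0+b_zu$.

For small $c_1$ the kernels $\Sigma_{F_z}$ lie in $\mathcal C$. Each $b_zu$ is orthogonal to the range of $P$, and the eigenprojections $P_z$ are close to $P$. Therefore
$$\|P_z-P_{z'}\|_2\ge c\|(I-P_{z'})(b_z-b_{z'})u\|_2\ge c\|b_z-b_{z'}\|_2 .$$

Replace the two measurements on curve $i$ by $Y_{i1}$ and $(Y_{i2}-Y_{i1})/(T_{i2}-T_{i1})$. Under $F_0$, the constant and linear components alone make their conditional covariance at least $cI$. The kernel changes by
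$$\{b_z(t)+b_z(t')\}(t-t')^2+b_z(t)b_z(t')u(t)u(t')^T .$$
The first term changes this covariance by $O(\|b_z\|_\infty)$ and the second by $O(\|b_z\|_{C^1}^2)$. Both are $O(c_1N^{-s})$, since $s\ge2$. The divergence is thus at most $Cc_1^2nN^{-2s}$ for every $\sigma$. Take $N\asymp n^{1/(2s+1)}$. ∎

## 5 Proof of Theorem 3

Put $\alpha^2=1/n+M/\nu\le\gamma^2$. By (4), (6) and (7),
$$\|\hat\theta\|_+\prec\alpha,\qquad\|\hat v\|_\tau+\sqrt\tau M^{-s}\prec\sqrt{M/n}.$$

*Part (a).* Let $\mathcal B=\int_0^1\nabla^2L(t\hat\theta)\,dt$. The remainder $\Delta=(\Delta_1,\Delta_2)$ lies in $\mathcal V$. The likelihood equations give $\mathcal I[u,\Delta]=(\mathcal I-\mathcal B)[u,\hat\theta]$ for $u\in\mathcal V$.

Apply Propositions 1 and 3. The choice $u=\Delta$ gives $\|\Delta\|_\tau\prec n^{-\epsilon/5}\sqrt{M/n}$. The choice $u=(0,\Delta_2)$ gives $|\Delta_2|\le C\|\Delta_1\|+Cn^{-\epsilon/5}\|\hat\theta\|_+$. This proves (a).

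*Part (b).* We use the Riesz representer method for sieve estimators (Shen, 1997). The main task is to show that the representer is smooth uniformly in $m$. We may assume $a\le\min(1,s)$.

By Proposition 1 there is $w=(G,D)\in\mathcal T$ with $\mathcal I[Jw,v]=\dot\lambda_k(v)$ for all $v\in\mathcal T$. Then $V_k=\mathcal I[Jw,Jw]=\dot\lambda_k(Jw)$. Taking $v=Jw$ gives $|D|\le C$, and then $v=(G,0)$ gives $\|G\|\le C$. The direction $(0,e_ke_k^T)$ shows that $V_k\ge c$.

We now use the notation of Appendix A and formula (10) of Appendix B. Since $R=I-W^{-1}/\tau$, the equation for $v=(0,E)$ reads $\frac12\operatorname{tr}(DE)=-\lambda_kE_{kk}+O(|E|/\tau)$. Thus $D=-2\lambda_ke_ke_k^T+O(1/\tau)$, and $V_k=2\lambda_k^2+O(1/\tau)$.

Next take $v=(H,0)$ and condition on $T_{i1}=t$. Write $\mathbf F_0^T\mathbf G=m^{-1}F_0(t)^TG(t)+\Psi$. Here $\Psi$ does not depend on $t$, and $\mathbb E|\Psi|^2\le C$. With $h=m^{-1}F_0(t)W^{-1}F_0(t)^T$, formula (10) gives
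$$\mathcal I[Jw,(H,0)]=\int(GA+f)H^Tg .$$
The functions $A(t)$ and $f(t)$ are the averages over $i$ of $m_i/m$ times the conditional expectations of, respectively,
$$(1-h)R+\frac{W^{-1}F_0(t)^TF_0(t)W^{-1}}{m\tau},\qquad F_0(t)W^{-1}\big(\tau^{-1}\Psi^TW^{-1}-\Psi R-DR\big).$$
The map $t\mapsto W^{-1}$ has $C^a$ norm at most $C(\omega^-)^2$. By Lemma 2, $A$ and $f$ have bounded $C^a$ norms.

The Sherman–Morrison formula gives $1-h\ge c/\omega^-$. Also $R\succeq cB^-$. Hence $A(t)$ dominates a constant times the average of $\mathbb E(B^-/\omega^-)$. This is at least $cI$: for $m\le m_0$ the variable $\omega^-$ is bounded, and for $m>m_0$ we use (9).

The defining equation for $w$ now says that
$$GA+f-2\sqrt{\lambda_k}\,\psi_ke_k^T/g=F_0\Lambda$$
for a constant matrix $\Lambda$. Taking $L^2$ norms gives $|\Lambda|\le C$. Solving for $G$ shows that $\|G\|_{C^a}\le C$.

Approximate $G$ by a spline $\tilde G$ using **S1**, and put $G_M=\tilde G-F_*\langle F_0,F_0\rangle^{-1}\langle F_0,\tilde G\rangle$. Then $w_M=(G_M,D)\in\mathcal V$ and $\|G_M-G\|_\infty\le CM^{-a}$. In particular $\max_i|w_M|_i\prec1$.

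Expand $\nabla L(\hat\theta)[Jw_M]=0$ about 0, using (12) and (14). This gives
$$|\nabla L(0)[Jw_M]+\mathcal I[Jw_M,\hat\theta]|\prec\gamma^2 .$$
Moreover,
$$|\mathcal I[J(w_M-w),\hat\theta]|\prec M^{-a}\alpha\le Cn^{-1/2}M^{1/2-a},$$
and $\nabla L(0)[J(w_M-w)]=O_P(M^{-a}n^{-1/2})$ by (13). Finally, **A1** gives $\hat\lambda_k-\lambda_k=\dot\lambda_k(\hat\theta)+O(\|\hat\theta\|^2)$. By (4) and $a>1/2$,
$$\hat\lambda_k-\lambda_k=-\frac1n\sum_i\nabla\ell_i(0)[Jw]+o_P(n^{-1/2}).$$
The summands are independent and centered, with average variance $V_k$. Their moments are bounded by (13). Lyapunov's theorem completes the proof. ∎

## 6 Discussion

The REML estimator is rate optimal over the whole range from sparse to dense random designs. The argument depends on the mixed block of the information staying bounded while the subspace block grows like $m/\sigma^2$.

Several cases remain open. We do not treat $s\le1/2$, strongly unbalanced designs, fixed designs, or spectra that violate **C**. For bounded $m$, the range (2) contains the optimal dimension but stops slightly short of the range $M=o(\sqrt{n/\log n})$ of Paul and Peng. We have not determined the minimax rate for noise levels outside Corollary 1. Finally, we do not prove that a particular algorithm finds the global maximum.

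## Appendix A: Properties of the splines and the design

We use three standard facts about splines (de Boor, 1978). The last two are polynomial inequalities on a single knot interval.

- **S1** If $f\in C^a$ with $0<a\le q$, some spline is uniformly within $C\|f\|_{C^a}M^{-a}$ of $f$.
- **S2** For $f\in\mathcal S$ and each knot interval $I$, $\sup_If^2\le CM\int_If^2g$. Hence $\sum_l\phi_l^2\le CM$ for any $L^2(g)$-orthonormal basis $(\phi_l)$ of $\mathcal S$.
- **S3** Each $f\in\mathcal S$ satisfies $|f|\ge\|f\|_\infty/2$ on an interval of length $c/M$.

To construct $F_*$, take the approximation $\tilde F$ of $F_0$ given by **S1** and put $F_*=\tilde F\langle F_0,\tilde F\rangle^{-1}\langle F_0,F_0\rangle$.

**Proof of Lemma 1.** By **D6** (Appendix D), we may rotate $F$ so that $\|F-F_0\|\le C\|\Sigma_F-\Sigma_{F_0}\|_2$. Put $A=\langle F_0,F_0\rangle^{-1}\langle F_0,F\rangle$, so that $|A-I|\le C\|F-F_0\|$. Then $H=FA^{-1}-F_0$ and $E=(AA^T)^{-1}-I$ have the required properties.

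The converse bound for the kernel is immediate. If $P'$ is the eigenprojection of $\Sigma_\theta$, then
$$\|P'-P\|_2=\sqrt2\|(I-P')P\|_2\le C\|(I-P')F_0\|_2\le C\|H\|.\qquad∎$$

Write $y_i=\mathbf F_0\xi_i+\zeta_i$. Given the design, $\zeta_i$ is uncorrelated with $\xi_i$, and **A3** and **C** give
$$\operatorname{Cov}\zeta_i=I/\tau+N_i,\qquad\|N_i\|_{\rm op}\le K\beta,\qquad\|u^T\zeta_i\|_{\psi_2}\le C|u|/\sqrt\tau.\tag{8}$$
Here $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. Thus $x_i=\Gamma_i^{-1/2}y_i$ is conditionally sub-Gaussian with a bounded constant, and its covariance is within $K\tau\beta$ of $I$ in operator norm. Also $I/\tau\preceq\Gamma_i\preceq CI$.

For curve $i$, put
$$B=\mathbf F_0^T\mathbf F_0,\qquad W=B+I/\tau,\qquad R=BW^{-1},\qquad\omega=1+\|W^{-1}\|_{\rm op}.$$
A superscript minus means that one design point is deleted, so $\omega\le\omega^-$. Since $m\ge2$, we have $\mathbb EB^-\succeq2c_0I$ for some $c_0>0$. Hoeffding's inequality gives
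$$\mathbb P(\lambda_{\min}(B^-)<c_0)\le Ce^{-cm}.\tag{9}$$

Let $Q$ project onto the orthogonal complement of the columns of $\mathbf F_0$. For $u=(G,D)$ define
$$\pi(G)=\mathbf 1\{B\succeq c_0I\}|Q\mathbf G|^2,\qquad|u|_i^2=|\mathbf G|^2+|\mathbf G^T\zeta_i|^2+|D|^2,$$
and let $\chi_i=\sup_{u\in\mathcal W}|u|_i/\|u\|_+$.

**Lemma 2.** *(a) For all $p$, $\mathbb E(\omega^-)^p\le C_p$ and $\mathbb E\,\omega^p|\mathbf G|^2\le C_p\|G\|^2$.*

*(b) There is $m_0$ such that $\mathbb E\pi(G)\ge\|G\|^2/4$ whenever $m>m_0$ and $\langle F_0,G\rangle=0$.*

*(c) $\mathbb E|u|_i^2\le C\|u\|^2$, and $(\mathbb E\chi_i^{2p})^{1/p}\le C_p\,n\gamma^2\log n$.*

**Proof.** (a) Combine (9) with $\omega^-\le1+\tau\le1+m^K$. For the second bound, delete the $j$th point when bounding the $j$th term of $|\mathbf G|^2$.

(b) Choose $m_0$ so that the bound in (9) is at most $1/2$ for $m>m_0$. The same deletion gives $\mathbb E\,\mathbf 1\{B\succeq c_0I\}|\mathbf G|^2\ge\|G\|^2/2$. On this event, $|(I-Q)\mathbf G|^2\le|\mathbf F_0^T\mathbf G|^2/c_0$. The terms of $\mathbf F_0^T\mathbf G$ are independent and centered, so its second moment is at most $C\|G\|^2/m$. Increase $m_0$ if necessary.

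(c) The first bound follows from (8). Let $N$ be the largest number of design points of curve $i$ in a knot interval. A binomial tail bound gives $\mathbb P(N>Cm/M+\log M+x)\le e^{-x}$. For $G\in\mathcal S^r$, **S2** and the Cauchy–Schwarz inequality give
$$|\mathbf G|^2\le C\frac{MN}m\|G\|^2,\qquad|\mathbf G^T\zeta_i|^2\le\|G\|^2\sum_l(\boldsymbol\phi_l^T\zeta_i)^2 .$$
The last sum has $L^p$ norm at most $C_pM/\tau$. The bounded function $M^sH_*$ contributes $O(1)$. ∎

## Appendix B: Proofs of the local results

**Proof of Proposition 1.** We have $\Gamma_i^{-1}=\tau(I-\mathbf F_0W^{-1}\mathbf F_0^T)$ and $\Gamma_i^{-1}\mathbf F_0=\mathbf F_0W^{-1}$. So the contribution of curve $i$ to $\mathcal I[(G,D),(H,E)]$ is the expectation of
$$\begin{aligned}&\tau\operatorname{tr}\{\mathbf H^T(I-\mathbf F_0W^{-1}\mathbf F_0^T)\mathbf GR\}+\operatorname{tr}(\mathbf H^T\mathbf F_0W^{-1}\mathbf G^T\mathbf F_0W^{-1})\\&\quad-\operatorname{tr}(\mathbf H^T\mathbf F_0W^{-1}DR)-\operatorname{tr}(\mathbf G^T\mathbf F_0W^{-1}ER)+\tfrac12\operatorname{tr}(DRER).\end{aligned}\tag{10}$$
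The upper bound follows from Lemma 2(a) and $0\preceq R\preceq I$.

For the lower bound, let $u=(G,D)$ and $\dot A=\Gamma_i^{-1/2}\dot\Gamma_i[u]\Gamma_i^{-1/2}$. Then $|\dot A|\ge c|\dot\Gamma_i[u]|$. Keeping only the off-diagonal entries of $\dot\Gamma_i[u]$ gives
$$\mathbb E|\dot A|^2\ge c\|GF_0^T+F_0G^T-F_0DF_0^T\|^2_{L^2(g\otimes g)}\ge c\|u\|^2,$$
because the three kernels are orthogonal. This suffices for $m\le m_0$, since $\tau$ is then bounded.

For $m>m_0$, use $Q\Gamma_i^{-1/2}=\sqrt\tau\,Q$ to obtain $|\dot A|^2\ge c\tau|Q\mathbf G\mathbf F_0^T|^2\ge c\tau\pi(G)$. Now apply Lemma 2(b). ∎

**Derivatives of the likelihood.** Put $F=F_0+H$, $a=\mathbf F^Ty_i$ and $W_\theta=\mathbf F^T\mathbf F+(I+E)/\tau$. The Woodbury identity gives
$$2\ell_i(\theta)=\tau|y_i|^2-\tau a^TW_\theta^{-1}a+\log\det(\tau W_\theta)-\log\det(I+E).\tag{11}$$
Suppose that $\omega|\theta|_i\le c$. Then $W_\theta\succeq W/2$ and $|a|\le Cb_i$, where $b_i=1+|\xi_i|+|\mathbf F_0^T\zeta_i|$.

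For $u=(G,D)$ let $[u]=|(G,0)|_i+|D|/\tau$. The only nonzero derivatives of $a$ and $W_\theta$ satisfy
$$|\partial_ua|\le Cb_i[u],\qquad|\partial_uW_\theta|\le C[u],\qquad|\partial_u\partial_vW_\theta|\le C[u][v].$$
For $k\le3$, the $k$th derivative of the two middle terms of (11) is therefore at most $C\tau\omega^4b_i^2\prod_j[u_j]$. That of the last term is at most $C\prod_j|D_j|$. Since $\tau[Ju]\le C|u|_i$ and $[u]\le C|u|_i$, we obtain
$$|\nabla^k\ell_i(\theta)[Ju_1,u_2,\dots,u_k]|\le Z_i\prod_j|u_j|_i,\qquad Z_i=C\omega^4b_i^2\ge1.\tag{12}$$
All moments of $Z_i$ are bounded.

The function $\ell_i$ is affine in $y_iy_i^T$. If all $N_i=0$, it follows that $\mathbb E\nabla L(0)=0$ and $\mathbb E\nabla^2L(0)=\mathcal I$, as for Gaussian data. In general, the conditional mean of $\ell_i(\theta)$ has one further nonconstant term, $-\frac\tau2\operatorname{tr}(W_\theta^{-1}\mathbf F^TN_i\mathbf F)$. Differentiating it in the same way and using Lemma 2(a) gives the *bias bounds*
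$$|\mathbb E\nabla L(0)[Ju]|\le C\beta\|u\|,\qquad|(\mathbb E\nabla^2L(0)-\mathcal I)[Ju,v]|\le C\beta\|u\|\|v\|.$$

**Proof of Proposition 2.** We have $\nabla\ell_i(0)[u]=-\frac12\operatorname{tr}\{\dot A(x_ix_i^T-I)\}$. The matrix $\dot A$ has rank at most $2r$, and $|\dot A|\le2\sqrt\tau|\mathbf G|+|D|$. Thus, given the design,
$$\|\nabla\ell_i(0)[u]\|_{L^p}\le C_p(\sqrt\tau|\mathbf G|+|D|).\tag{13}$$

Regard the centered scores as vectors in the dual of $(\mathcal V,\|\cdot\|_\tau)$. By (13), their variance in any unit direction is bounded. Summing over an orthonormal basis and using **S2** bounds the $p$th moment of their norm by $C_pM^{p/2}$. The norm $S$ of their average therefore satisfies $\mathbb ES^2\le CM/n$. By **D3**, w.h.p.
$$S\le1.01\,\mathbb ES+0.01\sqrt{M/n}.$$
This also holds for any Hilbert norm uniformly equivalent to $\|\cdot\|_\tau$. The bias adds at most $C\sqrt\tau\beta$ to $S_1$.

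For $S_2$ the dimension is bounded and the bias is $O(\beta)$. Apply **D3** with $t=C\sqrt{n\log n}$. ∎

**Proof of Proposition 3.** Let $\mathcal X_i$ be the matrix of the form $\nabla^2\ell_i(0)[Ju,v]$ in an orthonormal basis of $(\mathcal W,\|\cdot\|_+)$. By (12), $\|\mathcal X_i\|_{\rm op}\le Z_i\chi_i^2$, and both $|\mathcal X_iu|$ and $|\mathcal X_i^Tu|$ are at most $Z_i\chi_i|u|_i$.

Fix a small $\delta>0$ and truncate to the event $Z_i^2\chi_i^2\le n^{1+\delta}\gamma^2$. By Lemma 2(c), w.h.p. this changes no summand, and it changes the means by $O(1/n)$. Each truncated matrix has norm and matrix variances at most $Cn^{1+\delta}\gamma^2$. By **D2**, their average deviates from its mean by $\prec\gamma$.

The same argument applies to the quadratic forms $|u|_i^2$. With the bias bound and (4), we obtain, uniformly on $\mathcal W$ and w.h.p.,
$$|(\nabla^2L(0)-\mathcal I)[Ju,v]|\prec\gamma\|u\|_+\|v\|_+,\qquad\frac1n\sum_i|u|_i^2\le C\|u\|_+^2.\tag{14}$$

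Uniformly over $i$ and $\theta\in\Theta$, we have $|\theta|_i\le|\theta_*|_i+\chi_i\|G\|+|E|\prec n^{-\epsilon/4}$. Since $\omega\prec1$, inequality (12) applies on the segment from 0 to $\theta$. Take $k=3$, and use the Cauchy–Schwarz inequality with the second part of (14). The form $\nabla^2L[Ju,v]$ then varies by $\prec n^{-\epsilon/4}\|u\|_+\|v\|_+$ along the segment. ∎

**Proof of Corollary 2.** Let $M_0$ be the smallest candidate that is at least $\nu^{1/(2s+1)}$. Fix a candidate $M\ge M_0$. Then $\nu M^{-2s}\le M_0$, and (13) with Rosenthal's inequality gives $n|\nabla L(0)[\theta_*]|\prec\sqrt{M_0}$.

Let $S$ be the norm of $\nabla L(0)$ dual to $\mathcal I$ on $\mathcal V$. The information identity gives $n\mathbb ES^2=\dim\mathcal V\le rM$. By the proof of Proposition 2, $nS^2\le1.2\,rM$ w.h.p. Taylor's formula and Proposition 3 now give
$$n\{L(\hat\theta)-L(0)\}\ge n\big(0.4\,\mathcal I[\hat v,\hat v]-S\,\mathcal I[\hat v,\hat v]^{1/2}\big)-CM_0\ge-0.75\,rM-CM_0 .$$
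So the criterion at $M$ is at least $nL(0)+rM/4-CM_0$. Evaluating $L$ at $\theta_*$ shows that the criterion at $M_0$ is at most $nL(0)+CM_0$.

There are $O(\log n)$ candidates. Hence w.h.p. the selected dimension is at most a nonrandom candidate $M_1\asymp M_0$. The spline spaces are nested, so the selected fit satisfies (3) in dimension $M_1$. Section 3.4 applies to it. ∎

## Appendix C: Proofs of Propositions 4 and 5

Put $d_i(F)=|\Gamma_i^{-1/2}\{\Gamma_i(F)-\Gamma_i\}\Gamma_i^{-1/2}|$. Let $d(F)$ be the same quantity computed from only the first $m$ design points of a curve. The smaller matrix is a compression of the larger one, so $d(F)\le d_i(F)$. Define $\mathsf h(F)=\mathbb E\{1\wedge d(F)^2\}$.

**Lemma 3.** *There is $c_2>0$ with the following property. If $F\in\mathcal S^r$ and $\mathsf h(F)\le c_2(1\wedge m/M)$, then $\Sigma_F=\Sigma_\theta$ for some $\theta\in\theta_*+\mathcal V$ with $\|\theta\|_\tau^2\le C\{\mathsf h(F)+\tau M^{-2s}\}$.*

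**Proof.** All design matrices here have $m$ rows. Put $V=|\mathbf F\mathbf F^T-\mathbf F_0\mathbf F_0^T|^2$. Then $d(F)^2\ge cV$ and $\sqrt V\ge|\mathbf F|^2/\sqrt r-C$. So $d(F)\ge1$ whenever $|\mathbf F|^2\ge C_1$, for a suitable $C_1$.

Suppose that $\|F\|_\infty^2\ge4rC_1m$. By **S3**, one design point in a certain interval of length $c/M$ forces $|\mathbf F|^2\ge C_1$. This has probability at least $c(1\wedge m/M)$, which is excluded for small $c_2$. Hence $|\mathbf F|^2$ is a sum of independent variables in $[0,C]$. Its mean is $\|F\|^2$ and its variance is at most $C\|F\|^2$. Chebyshev's inequality now forces $\|F\|\le C$.

Rotate $F$ as in **D6**. Put $\Delta=F-F_0$ and $Z=|\boldsymbol\Delta|^2$. The off-diagonal entries give $\mathbb EV\ge c\|\Sigma_F-\Sigma_{F_0}\|_2^2\ge c\|\Delta\|^2$. The variable $Z$ is also a sum of independent variables in $[0,C]$ with bounded mean, so $\mathbb EZ^k\le C\|\Delta\|^2$ for $k\le4$. Since $V\le C(Z+Z^2)$, **D7** gives $\mathsf h(F)\ge c\|\Delta\|^2$.

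Lemma 1 now provides $\theta=(H,E)$ with $\|\theta\|^2\le C\mathsf h(F)$. This finishes the proof if $m\le m_0$ or $\|H\|\le M^{-s}$.

Otherwise take $F=(F_0+H)(I+E)^{-1/2}$. If $B\succeq c_0I$ and $d(F)\le c$, Weyl's inequality gives $\mathbf F^T\mathbf F\succeq c_0I/2$. In that case $d(F)^2\ge c\tau|Q\mathbf F\mathbf F^T|^2\ge c\tau|Q\mathbf H|^2$. So in all cases
$$1\wedge d(F)^2\ge c\{1\wedge\tau\pi(H)\}.$$
Since $\|H\|>M^{-s}$, **S2** gives $\|H\|_\infty^2\le CM\|H\|^2$. Therefore $\mathbb E\pi(H)^2\le\mathbb E|\mathbf H|^4\le C(1+M/m)\|H\|^4$. Lemma 2(b) and **D7** yield
$$\mathsf h(F)\ge c\min\{\tau\|H\|^2,\,1,\,m/M\}.$$
For small $c_2$, the minimum must be the first term. ∎

**Proof of Proposition 4.** Write $\mathsf H(F)=\sum_i\{1\wedge d_i(F)^2\}$. In Steps 1 and 2 we condition on the design.

*Step 1: a fixed parameter.* The matrix $\Gamma_i^{1/2}\Gamma_i(F)^{-1}\Gamma_i^{1/2}-I$ has at most $2r$ nonzero eigenvalues $a_k\in(-1,C\tau]$. With unit eigenvectors $u_k$,
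$$2\ell_i(F)-2\ell_i(F_0)=\sum_k\{a_k(u_k^Tx_i)^2-\log(1+a_k)\}.$$
Choose $\Lambda=C\log n$ so that $\log(1+a_k)\le\Lambda/2$. Put $\bar a_k=a_k\wedge\Lambda$ and $v_i^2=\sum_k\bar a_k^2$. Then $\bar a_k-\log(1+a_k)\ge\bar a_k^2/(4\Lambda)$.

Replacing $a_k$ by $\bar a_k$ in the quadratic terms can only decrease the sum. By (8), the resulting variable has mean at least
$$\frac{v_i^2}{4\Lambda}-C\tau\beta v_i\ge\frac{v_i^2}{8\Lambda}-C\Lambda\tau^2\beta^2 .$$
After centering, its sub-exponential norm is at most $Cv_i\le C\Lambda$. Also $v_i^2\ge\frac14\{1\wedge d_i(F)^2\}$, because $d_i(F)^2=\sum_ka_k^2/(1+a_k)^2$. By **D1** and **C**, with probability at least $1-2e^{-x}$,
$$2n\{L(F)-L(F_0)\}\ge c\,\mathsf H(F)/\Lambda-C\Lambda(x+M\log n).\tag{15}$$

For $F=F_*$ we have $d_i(F_*)\le2\sqrt\tau|\mathbf H_*|+\tau|\mathbf H_*|^2$. By (4), $\sum_ka_k^2\le CM\log n/n=o(1)$. Applying **D1** to the upper tail gives, w.h.p.,
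$$n\{L(F_*)-L(F_0)\}\le CM\log n.\tag{16}$$

*Step 2: covering the unbounded model space.* Let the columns of $O_i$ be an orthonormal basis of $\{\mathbf f:f\in\mathcal S\}$. There are at most $M$ of them. Put
$$\tilde y_i=O_i^Ty_i,\qquad\Omega_i(F)=O_i^T\Gamma_i(F)^{-1}O_i,\qquad p_i(F)=\det(I_r+\tau\mathbf F^T\mathbf F)\ge1.$$
Up to a term free of $F$, we have $2\ell_i(F)=\tilde y_i^T\Omega_i(F)\tilde y_i+\log p_i(F)$. The entries of $\Omega_i(F)$ lie in $[-\tau,\tau]$. W.h.p. $\tau\sum_i|\tilde y_i|^2\le n^{C_2}$. Taking $A=0$ in (3) then gives $\log p_i(\hat F)\le n^{C_2}$.

For a large $C_3$, let $z$ range over the multiples of $n^{-C_3}$ in $[-n^{C_3},n^{C_3}]$. Partition $\mathcal S^r$ according to the signs of all the functions
$$p_i(F)\{\Omega_i(F)_{ll'}-z\},\qquad p_i(F)-e^z,\qquad d_i(F)^2-z .$$
By the Woodbury identity, these are polynomials of bounded degree in the $rM$ coefficients of $F$. There are at most $n^C$ of them. By **D4** the partition has at most $\exp(CM\log n)$ cells, and it depends only on the design.

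On the cell containing $\hat F$, both $nL$ and $\mathsf H$ vary by at most 1. Apply (15) to one point of each cell, with $x=C'M\log n$. Together with (3) and (16), this gives $\mathsf H(\hat F)\le CM\log^3n$ w.h.p.

*Step 3: averaging over the design.* Consider the subsets $\{d(F)^2>z\}$ of $[0,1]^m$, indexed by $(F,z)$. By **D4**, they cut out at most $(Cn)^{rM+1}$ subsets of any $2n$ points. Apply **D5** and integrate over $z\in[0,1]$. W.h.p., for all $F\in\mathcal S^r$,
$$\mathsf h(F)\le2\mathsf H(F)/n+CM\log n/n .$$
Thus $\mathsf h(\hat F)\le CM\log^3n/n$. This is $o(1\wedge m/M)$, because $M\le n^{1-\epsilon}$ and $M^2\le(nm)^{1-2\epsilon}$. Lemma 3 and (4) complete the proof. ∎

**Proof of Proposition 5.** By (2), $\min(m,\tau)=\mu/n\ge M^2\mu^{2\epsilon}/n\ge cM\mu^\epsilon$. Condition **B3** gives $\log\nu\le C\log\mu$, so $\delta_n\le C$.

By **S2** and **D2**, outside an event of probability $2nMe^{-cm/M}=O(\nu^{-\eta})$,
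$$\tfrac12\|f\|^2\le|\mathbf f|^2\le2K\|f\|^2\quad\text{for all }f\in\mathcal S\text{ and all curves}.\tag{17}$$
We work on the event (17).

We have $y_i^T\Gamma_i(F)^{-1}y_i=\min_z\{\tau|y_i-\mathbf Fz|^2+|z|^2\}$. Let $\hat z_i$ be the minimizer for $\hat F$. Put $f_i=\hat F\hat z_i-F_*\xi_i$ and $\varrho^2=n^{-1}\sum_i\|f_i\|^2$. Compare $(\hat F,\hat z_i)$ with $(F_*,\xi_i)$ in (3). Since $\log p_i(\hat F)\ge0$ and $\log p_i(F_*)\le C\log\nu$,
$$\sum_i|\mathbf f_i|^2\le2\sum_i\mathbf f_i^T(\zeta_i-\mathbf H_*\xi_i)+\frac C\tau\Big(\sum_i|\xi_i|^2+n\log\nu+M\Big).$$

Let $\Xi$ be the $M\times n$ matrix with entries $\boldsymbol\phi_l^T\zeta_i$. The coefficient matrix of $(f_1,\dots,f_n)$ has rank at most $2r$. Hence $\sum_i\mathbf f_i^T\zeta_i\le\sqrt{2rn}\,\varrho\|\Xi\|_{\rm op}$.

By (8) and (17), $u^T\Xi v$ has sub-Gaussian norm at most $C/\sqrt\tau$ for unit vectors $u,v$. A union bound over $1/4$-nets bounds the $L^p$ norm of $\|\Xi\|_{\rm op}$ by $C_p\sqrt{(M+n)/\tau}$. Consequently $\varrho\le U_1\delta_n$, where $U_1$ has bounded moments and does not depend on the choice of $\hat F$.

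Since $(I-\hat P)F_*\xi_i=-(I-\hat P)f_i$, we have $\lambda_{\min}(S_\xi)\|(I-\hat P)F_*\|_2^2\le C\varrho^2$. With $\|H_*\|\le CM^{-s}$, this proves the first bound.

For the second, write (11) with $\hat F$ in place of $F$. By (3), the derivative of $L$ in $E$ vanishes at $E=0$. Thus
$$I=\frac1n\sum_i\big\{\hat z_i\hat z_i^T+(I+\tau\hat{\mathbf F}^T\hat{\mathbf F})^{-1}\big\}.$$
Multiply by $\hat F(t)$ on the left and by $\hat F(t')^T$ on the right. By (17), the inverse matrices contribute a nonnegative definite kernel of trace at most $C/\tau$. Since $\hat F\hat z_i=F_*\xi_i+f_i$,
$$\|\Sigma_{\hat F}-F_*S_\xi F_*^T\|_2\le C\big(\varrho\sqrt{\operatorname{tr}S_\xi}+\varrho^2+1/\tau\big).$$
Finally, $1/\tau\le\delta_n^2$, and $\sqrt n\,|S_\xi-I|$ has bounded moments. ∎

## Appendix D: Some inequalities

- **D1** (Bernstein). If $U_i$ are independent and centered with sub-exponential norms $v_i$, then $|\sum U_i|\le C\{(x\sum v_i^2)^{1/2}+x\max v_i\}$ with probability at least $1-2e^{-x}$.

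- **D2** (Tropp, 2012). Let $U_i$ be independent centered $d\times d$ matrices of operator norm at most $b$. Suppose that $\sum\mathbb EU_iU_i^T$ and $\sum\mathbb EU_i^TU_i$ have operator norm at most $v$. Then $\mathbb P(\|\sum U_i\|_{\rm op}\ge t)\le2d\exp\{-t^2/(2v+2bt/3)\}$.

- **D3** (Einmahl and Li, 2008). Let $U_i$ be independent centered vectors in a Hilbert space, and put $v=\sup_{\|u\|=1}\sum\mathbb E\langle U_i,u\rangle^2$. For $p>2$,
$$\mathbb P\Big(\big\|\textstyle\sum U_i\big\|\ge1.01\,\mathbb E\big\|\sum U_i\big\|+t\Big)\le e^{-t^2/(3v)}+C_pt^{-p}\sum\mathbb E\|U_i\|^p .$$

- **D4** (Warren, 1968; Pollack and Roy, 1993). A family of $N\ge p$ polynomials of degree at most $d$ on $\mathbb R^p$ realizes at most $(CdN/p)^p$ sign vectors in $\{-,0,+\}^N$.

- **D5** (Vapnik and Chervonenkis; see Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). Suppose that a class of sets cuts out at most $N$ subsets of any $2n$ points. Let $\mathbb P_n$ be the empirical measure of an i.i.d. sample. With probability at least $1-4e^{-x}$, every set $A$ in the class satisfies $\mathbb P(A)\le2\mathbb P_n(A)+4(\log N+x)/n$.

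- **D6** (Tu et al., 2016, Lemma 5.4). For matrices $U,X$ with $r$ columns,
$$\min_{O^TO=I}|UO-X|^2\le\frac{|UU^T-XX^T|^2}{2(\sqrt2-1)\lambda_{\min}(X^TX)}.$$
We apply this in the span of the components of $F$ and $F_0$.

- **D7** For $V\ge0$, $\mathbb E(1\wedge V)\ge(\mathbb EV)^2/(\mathbb EV+\mathbb EV^2)$. This is the Cauchy–Schwarz inequality for $\sqrt{V/(1+V)}$ and $\sqrt{V(1+V)}$.
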